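\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[breaklinks=true]{hyperref}

\begin{document}
\title{Popular Max-Matchings by Direct Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be a bipartite graph with $n$ nodes and $m$ edges, in which each node orders its neighbors strictly.
A {\em popular max-matching} is a maximum matching that no other maximum matching defeats in a vote among the nodes.
Kavitha proved that, given edge costs, a cheapest popular max-matching can be found in polynomial time.
Her proof lifts every popular max-matching to a stable matching in a much larger instance.

We give a short proof that stays in $G$ and uses no result on stable matchings. We write down a linear program with one
variable per edge and one per node, and we show that it is integral by rounding prefix sums along the preference lists.
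This also gives an extended formulation of the popular max-matching polytope with only $O(m+n)$ variables and constraints.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The input is a bipartite graph $G = (A \cup B, E)$ with $n$ nodes and $m \ge 1$ edges, together with a strict preference
order for each node over its neighbors. We write $V = A \cup B$. Two matchings can be compared by an election. Each node
votes for the matching that gives it the better partner, where any partner is better than none, and it abstains if it is
treated alike in both. Let $\Delta(N,M)$ be the number of votes for $N$ minus the number of votes for $M$.
A matching $M$ is {\em popular} if $\Delta(N,M) \le 0$ for every matching $N$. This notion is due to
G\"ardenfors~\cite{Gar75}, who showed that the stable matchings of Gale and Shapley~\cite{GS62} are popular.

\paragraph{\bf Maximum Matchings.}
It can happen that no popular matching has maximum size. When size comes first, it is natural to let only the maximum
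matchings stand in the election.

\begin{definition}
\label{def:pop-max}
A {\em popular max-matching} is a maximum matching $M$ such that $\Delta(N,M) \le 0$ for every maximum matching $N$.
\end{definition}

Given edge costs $c$, the cost of a matching is the sum of the costs of its edges. Minimizing cost over popular matchings
is NP-hard~\cite{FKPZ19}. The main theorem of Kavitha~\cite{Kav24} says that popular max-matchings behave differently.
The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[\cite{Kav24}]
\label{thm:first}
There is a polynomial time algorithm that takes a bipartite graph $G$ with strict preferences and arbitrary edge costs,
and returns a popular max-matching of minimum cost.
\end{theorem}

Let ${\cal M}_G \subseteq \mathbb{R}^E$ be the convex hull of the incidence vectors of popular max-matchings.
An {\em extended formulation} of ${\cal M}_G$ is a linear system whose solution set projects onto ${\cal M}_G$.
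Theorem~\ref{thm:first} is derived in \cite{Kav24} from such a system with at least $m\cdot|A|$ variables.
Ours is smaller; we are not aware of an earlier one of linear size.

\begin{theorem}
\label{thm:second}
The polytope ${\cal M}_G$ has an extended formulation with $m+n$ variables and $2m+2n+1$ inequalities.
\end{theorem}

\paragraph{\bf Background.}
Popular max-matchings were introduced in \cite{Kav14}, where one is computed by a Gale-Shapley algorithm with $|A|$ levels.
The proof of Theorem~\ref{thm:first} in \cite{Kav24} encodes these levels in an auxiliary instance $G^*$. It shows that stable
matchings of $G^*$ project to popular max-matchings, then that every popular max-matching arises in this way, and finally it
applies Rothblum's description of the stable matching polytope~\cite{Rot92}. The second step is the hard one. There a dual
solution is normalized and then repaired, in two phases, until it has prescribed values next to the unmatched nodes.
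Kavitha and Makino~\cite{KM24} treat popular perfect matchings in the many-to-many setting through an auxiliary multigraph;
their argument invokes the one-to-one result of \cite{Kav24}.

Our proof descends from a different line of work. Roth, Rothblum, and Vande Vate~\cite{RRV93} showed by duality that the
stability constraints are tight on the support of any fractional stable matching. Teo and Sethuraman~\cite{TS98} used this to round
such a point with a single random threshold. Linear programs in which a fractional matching and its dual certificate are
both variables come from \cite{KMN11,Kav16}. The work closest to ours in method is that of Huang and Kavitha~\cite{HK21}.
They combined the self-duality of such a program with a Teo-Sethuraman rounding that is shifted according to the certificate.
They concluded that the popular fractional matching polytope is half-integral, and that it is integral when $G$ has a perfect
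stable matching. Faenza and Kavitha~\cite{FK22} deduced from this a linear-size extended formulation for dominant matchings,
a subclass of the popular ones. Lemmas~\ref{lem:round} and~\ref{lem:tight} below adapt the ideas of \cite{RRV93,TS98,HK21},
and we prove both in full.

\paragraph{\bf Our Techniques.}
There are three steps.
\begin{enumerate}
\item A matching $M$ is a popular max-matching exactly when it has maximum weight, among {\em all} matchings, for a weight function
$w_M$ that depends affinely on $M$ (Theorem~\ref{thm:char}). So the ordinary dual of bipartite matching supplies the certificates,
and unmatched nodes need no separate treatment.
\item A fractional matching and its certificate can be rounded together, with floors on $A$ and ceilings on $B$
(Lemma~\ref{lem:round}). The certificate may be any real vector, so it never has to be normalized or repaired.
\item One linear inequality forces all the complementary slackness conditions (Lemma~\ref{lem:tight}).
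\end{enumerate}
We use LP duality, the integrality of the bipartite matching polytope, and the polynomial time solvability of linear
programs~\cite{Sch86}. We also need to know that some popular max-matching exists. This was shown in \cite{Kav14}, and
Corollary~\ref{cor:exist} recovers it from Kakutani's fixed point theorem. The hardness results on Pareto-optimality in
\cite{Kav24} are independent of Theorem~\ref{thm:first} and are not considered here.

\section{Popular Max-Matchings as Max-Weight Matchings}
\label{sec:char}
Let $\delta(u)$ be the set of edges at node $u$. For a vector $x$ and a set $F$ of its coordinates, let $x(F) = \sum_{f \in F}x_f$.
A {\em fractional matching} is a vector $x \in \mathbb{R}^E$ with $x \ge 0$ and $x(\delta(u)) \le 1$ for all $u \in V$.
We identify a matching with its incidence vector.

For $e \in \delta(u)$, let $x(\succ_u e)$ be the sum of $x_f$ over the edges $f \in \delta(u)$ that $u$ strictly prefers to $e$.
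A fractional matching $x$ defines the following weights:
\begin{equation}
\label{eq:w}
w_x(e) \ = \ n + 1 - x_e - x(\succ_a e) - x(\succ_b e) \qquad \text{for } e = (a,b) \in E.
\end{equation}

Suppose $x$ is a matching $M$, and let $u$ be an endpoint of $e$. The quantity $1 - x_e - 2x(\succ_u e)$ is $0$ if $e \in M$,
it is $-1$ if $M$ gives $u$ an edge better than $e$, and it is $1$ otherwise. So it is the vote of $u$ for $e$ against $M$.
Hence the votes of the two endpoints of $e$ add up to $2(w_M(e) - n)$. Thus $w_M(e) \in \{n-1,n,n+1\}$, and $w_M(e) = n$ for $e \in M$.

Now let $N$ be a matching with $|N| = |M|$, and let $\ell(N)$ be the number of nodes that are matched in $M$ but not in $N$.
These nodes vote for $M$, and nodes unmatched in both abstain. Adding the votes along the edges of $N$ and using
$w_M(M) = n|M| = n|N|$, we get
\begin{equation}
\label{eq:votes}
\Delta(N,M) \ = \ 2\big(w_M(N) - w_M(M)\big) - \ell(N).
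\end{equation}

The next theorem recasts the characterization by alternating paths and cycles in \cite{Kav24}, and it rests on the same parity
argument. Without the additive term $n$, its condition describes the stable matchings, an observation that \cite{FK22} attributes
to Fleiner.

\begin{theorem}
\label{thm:char}
A matching $M$ is a popular max-matching if and only if $w_M(N) \le w_M(M)$ for every matching $N$ in $G$.
\end{theorem}
\begin{proof}
First, every matching of maximum $w_M$-weight is a maximum matching. Indeed, if $k = |N| < |N'|$ then $2(k+1) \le n$, and so
\[ w_M(N') \ \ge \ (n-1)(k+1) \ > \ (n+1)k \ \ge \ w_M(N). \]

Suppose $M$ has maximum $w_M$-weight. Then $M$ is a maximum matching, and \eqref{eq:votes} gives $\Delta(N,M) \le 0$ for every
maximum matching $N$.

Conversely, suppose $M$ is a maximum matching whose $w_M$-weight is not maximum. Let $N$ be a matching of maximum $w_M$-weight.
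Both $M$ and $N$ are maximum matchings, so each component of the symmetric difference $M \oplus N$ is a cycle or a path with
an even number of edges. Since $w_M(N) > w_M(M)$ and the weights are integers, some component $\rho$ satisfies
$w_M(M \oplus \rho) \ge w_M(M) + 1$. The matching $M \oplus \rho$ is maximum, and $\ell(M \oplus \rho) \le 1$. By \eqref{eq:votes},
we have $\Delta(M \oplus \rho, M) \ge 2 - 1 > 0$. So $M$ is not a popular max-matching. \qed
\end{proof}

\section{Fractional Dual Certificates}
\label{sec:dual}
Fix a fractional matching $x$. The max-weight matching program for the weights $w_x$ and its dual are
\begin{align}
&\text{maximize } \sum_{e \in E} w_x(e)\, z_e && \text{over all fractional matchings } z, \tag{LP1}\label{LP1}\\
&\text{minimize } y(V) && \text{over all } y \ge 0 \text{ with } y_a + y_b \ge w_x(a,b) \text{ for all } (a,b) \in E. \tag{LP2}\label{LP2}
\end{align}

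\begin{definition}
\label{def:cert}
A {\em certificate} for $x$ is a feasible solution $y$ to \eqref{LP2} such that
\begin{itemize}
\item[] {\rm (C1)} \ $y_a + y_b = w_x(e)$ for every edge $e = (a,b)$ with $x_e > 0$, and
\item[] {\rm (C2)} \ $x(\delta(u)) = 1$ for every node $u$ with $y_u > 0$.
\end{itemize}
\end{definition}

These are the complementary slackness conditions for $z = x$. So $x$ has a certificate if and only if $x$ itself is optimal
for \eqref{LP1}, and in that case the two objective values agree. As $G$ is bipartite, the optimum of \eqref{LP1} is attained
by a matching. Theorem~\ref{thm:char} therefore gives the following.

\begin{corollary}
\label{cor:cert}
A matching $M$ is a popular max-matching if and only if it has a certificate. Every certificate $y$ for $M$ satisfies
$y(V) = w_M(M) = n|M|$.
\end{corollary}

\subsection{Rounding a certificate}
Picture the edges at a node $u$, from best to worst, as consecutive intervals of lengths $x_e$ on the real line, with the first one
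starting at $y_u$. We round the endpoints of these intervals.

\begin{lemma}
\label{lem:round}
Let $y$ be a certificate for a fractional matching $x$. Then $(x,y)$ is a convex combination of integral pairs $(X,Y)$
in which $X$ is a matching and $Y$ is a certificate for $X$.
\end{lemma}
\begin{proof}
Fix $\theta \in [0,1)$. For real $t$, let $r_u(t) = \lfloor t + \theta \rfloor$ if $u \in A$ and
$r_u(t) = \lceil t - \theta \rceil$ if $u \in B$. Each $r_u$ is nondecreasing, with $r_u(0) = 0$ and $r_u(t+1) = r_u(t) + 1$.
For $a \in A$ and $b \in B$ we have $r_b(n+1-s) = n+1-r_a(s)$. Hence
\begin{equation}
\label{eq:pair}
s + t \ge n+1 \ \text{ implies } \ r_a(s) + r_b(t) \ge n+1, \text{ with equality if } s + t = n+1.
\end{equation}

For $e \in \delta(u)$, let $s_u(e) = y_u + x(\succ_u e)$. By \eqref{eq:w}, the feasibility of $y$ and (C1) say that
every edge $e = (a,b)$ satisfies
\begin{equation}
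\label{eq:edge}
s_a(e) + x_e + s_b(e) \ \ge \ n+1, \text{ with equality if } x_e > 0.
\end{equation}
Define
\[ Y_u \ = \ r_u(y_u) \qquad \text{and} \qquad X_e \ = \ r_u\big(s_u(e) + x_e\big) - r_u\big(s_u(e)\big) \ \text{ for } e \in \delta(u). \]
The two endpoints of $e = (a,b)$ give the same value of $X_e$. If $x_e = 0$ then both give $0$. If $x_e > 0$ then, by
\eqref{eq:pair} and \eqref{eq:edge},
\[ r_a\big(s_a(e) + x_e\big) + r_b\big(s_b(e)\big) \ = \ n+1 \ = \ r_a\big(s_a(e)\big) + r_b\big(s_b(e) + x_e\big), \]
and rearranging shows that the two values agree. The vectors $X$ and $Y$ are integral and nonnegative. Moreover, $X_e > 0$ implies
$x_e > 0$, and $Y_u > 0$ implies $y_u > 0$.

Sums of $X$ along the preference list of $u$ telescope:
\begin{equation}
\label{eq:tele}
Y_u + X(\succ_u e) \ = \ r_u\big(s_u(e)\big) \qquad \text{and} \qquad Y_u + X(\delta(u)) \ = \ r_u\big(y_u + x(\delta(u))\big).
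\end{equation}
The second identity gives $X(\delta(u)) \le r_u(y_u + 1) - r_u(y_u) = 1$, with equality if $x(\delta(u)) = 1$.
So $X$ is a matching, and $(X,Y)$ inherits (C2) from $(x,y)$. The first identity gives, for every edge $e = (a,b)$,
\[ Y_a + Y_b + X_e + X(\succ_a e) + X(\succ_b e) \ = \ r_a\big(s_a(e) + x_e\big) + r_b\big(s_b(e)\big). \]
By \eqref{eq:pair} and \eqref{eq:edge}, the right side is at least $n+1$, with equality if $x_e > 0$. That is,
$Y_a + Y_b \ge w_X(e)$, and $(X,Y)$ satisfies (C1). Thus $Y$ is a certificate for $X$.

Finally, choose $\theta$ uniformly at random from $[0,1)$. Then $r_u(t)$ takes at most two values and has mean $t$.
So $(X,Y)$ takes finitely many values and has mean $(x,y)$. \qed
\end{proof}

\begin{corollary}[\cite{Kav14}]
\label{cor:exist}
There is a popular max-matching in $G$.
\end{corollary}
\begin{proof}
Kakutani's theorem~\cite{Kak41} states that if $F$ maps each point of a nonempty compact convex set $P \subseteq \mathbb{R}^m$ to a
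nonempty convex subset of $P$, and $F$ has a closed graph, then $x \in F(x)$ for some $x \in P$. Let $P$ be the set of fractional
matchings and let $F(x)$ be the set of optimal solutions to \eqref{LP1}. The graph of $F$ is closed because $w_x$ is continuous in $x$.
A point $x \in F(x)$ has a certificate. By Lemma~\ref{lem:round} so does some matching, and Corollary~\ref{cor:cert} applies. \qed
\end{proof}

\subsection{A linear-size extended formulation}
Conditions (C1) and (C2) are not linear in $(x,y)$, so we replace them by the single inequality \eqref{Q3} below.
Let ${\cal Q}_G$ be the set of all $(x,y) \in \mathbb{R}^E \times \mathbb{R}^V$ with $x \ge 0$, $y \ge 0$, and
\begin{align}
x(\delta(u)) \ &\le \ 1 && \forall\, u \in V \label{Q1}\\
y_a + y_b + x_e + x(\succ_a e) + x(\succ_b e) \ &\ge \ n+1 && \forall\, e = (a,b) \in E \label{Q2}\\
y(V) \ &\le \ n \cdot x(E). \label{Q3}
\end{align}
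This system has $m+n$ variables and $2m+2n+1$ inequalities, and its solution set is bounded. Apart from \eqref{Q3}, it says
exactly that $x$ is a fractional matching and $y$ is feasible for \eqref{LP2}.

\begin{lemma}
\label{lem:tight}
If $(x,y) \in {\cal Q}_G$ then $y$ is a certificate for $x$.
\end{lemma}
\begin{proof}
Let $d_u = x(\delta(u))$. As preferences are strict, expanding the square gives
$d_u^2 = \sum_{e \in \delta(u)} x_e\big(x_e + 2x(\succ_u e)\big)$. Summing over all nodes and using $0 \le d_u \le 1$, we get
\[ \sum_{e \in E} x_e\big(n + 1 - w_x(e)\big) \ = \ \frac12\sum_{u \in V} d_u^2 \ \le \ \frac12\sum_{u \in V} d_u \ = \ x(E). \]
This is the first inequality in the chain below. The other three follow from \eqref{Q2}, \eqref{Q1}, and \eqref{Q3}, respectively.
\[ n \cdot x(E) \ \le \ \sum_{e \in E} x_e\, w_x(e) \ \le \sum_{e = (a,b) \in E} x_e\,(y_a + y_b) \ = \ \sum_{u \in V} d_u\, y_u
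   \ \le \ y(V) \ \le \ n \cdot x(E). \]
So equality holds throughout. Equality in the second inequality is (C1), and equality in the third is (C2). \qed
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{thm:second}.}
Call $(M,y)$ a {\em certified pair} if $M$ is a popular max-matching and $y$ is a certificate for $M$.
By Corollary~\ref{cor:cert}, every popular max-matching belongs to a certified pair, and every certified pair lies in ${\cal Q}_G$.
By Lemmas~\ref{lem:tight} and~\ref{lem:round} and Corollary~\ref{cor:cert}, every point of ${\cal Q}_G$ is a convex combination of
certified pairs. Hence the map $(x,y) \mapsto x$ takes ${\cal Q}_G$ onto ${\cal M}_G$. It also follows that every vertex of
${\cal Q}_G$ is a certified pair. \qed

\paragraph{\bf Proof of Theorem~\ref{thm:first}.}
The polytope ${\cal Q}_G$ is nonempty by Corollaries~\ref{cor:cert} and~\ref{cor:exist}. Compute a vertex $(x,y)$ of ${\cal Q}_G$ that minimizes
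$\sum_{e \in E} c(e)\,x_e$; this takes polynomial time~\cite{Sch86}. By the preceding proof, $x$ is a popular max-matching, and it
minimizes the cost over ${\cal M}_G$. \qed

\medskip

\noindent{\em Remarks.}
The constraint matrix of ${\cal Q}_G$ has integer entries of absolute value at most $n$. So the algorithm of Tardos~\cite{Tar86}
solves the program with a number of arithmetic operations that is polynomial in $n$ and independent of the costs.

Lemmas~\ref{lem:round} and~\ref{lem:tight} remain true, with the same proofs, if the constant $n$ in \eqref{eq:w}, \eqref{Q2},
and \eqref{Q3} is replaced by any nonnegative integer. The value $0$ forces $y = 0$ and leaves Rothblum's description of the stable
matching polytope; the argument then becomes that of Teo and Sethuraman. Thus the whole proof is little more than the proof of the
polyhedral theorem that \cite{Kav24} cites in its last step.

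\end{document}
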